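# The asymptotic number of orientable octahedral manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Heard, Pervova and Petronio showed that the face pairings of one octahedron give 191 orientable 3-manifolds, of which 132 are hyperbolic. We find the number of manifolds obtained from $n$ octahedra, with relative error $O(1/n)$. We show that almost all of them are hyperbolic, and we find the limit law of their boundary genus. The same method gives an asymptotic formula for the number of hyperbolic 3-manifolds with geodesic boundary of complexity $n$. No computer calculation is used.

## 1. Introduction

Take $n$ oriented octahedra. A *gluing* $\varphi$ pairs their $8n$ faces and chooses, for each pair, one of the three orientation-reversing simplicial identifications. Removing open stars of the non-manifold points of the quotient gives a compact orientable manifold $M(\varphi)$. Let $\mathcal O_n$ be the set of unoriented homeomorphism types of the connected manifolds $M(\varphi)$.

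An *edge* of $\varphi$ is a class of identified edges of the octahedra, and its *valence* is the size of the class. Isomorphisms of gluings may reverse orientation. "Hyperbolic" always includes having totally geodesic boundary.

### Previous results

Heard, Pervova and Petronio [HPP] proved that $|\mathcal O_1|=191$, and sorted these manifolds by hyperbolicity and boundary type. They also showed that the 56 gluings with a single edge give distinct hyperbolic manifolds. For several octahedra, Goerner [G] gave a finite census of the manifolds tessellated by regular ideal ones.

For tetrahedra, let $\mathcal H_n$ be the set of orientable finite-volume hyperbolic manifolds with non-empty compact geodesic boundary whose minimal ideal triangulations have $n$ tetrahedra. Equivalently, these have Matveev complexity $n$. It is known that $|\mathcal H_n|=8,151,5033$ for $n=2,3,4$ [FMP1]. One-edge triangulations give the growth type $n^{cn}<|\mathcal H_n|<n^{Cn}$ [FMP2]; see also the recent account in [MWY, §2.1].

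Petri and Raimbault [PR] proved that a random gluing of $n$ tetrahedra with simple dual graph is, with probability tending to 1, hyperbolic with connected boundary. They also found that a random gluing has $\frac12\log n+O(1)$ edges on average. These results concern random gluings and do not say when two gluings give the same manifold. Triangulations with all valences at least 10, or at least 9, are geometric by Feng–Ge–Hua [FGH] and Zhao [Z], respectively.

I know of no earlier asymptotic formula for $|\mathcal O_n|$ or $|\mathcal H_n|$.

### New results

Put
$$G_n=\frac{(8n-1)!!\;81^n}{2\cdot24^n\,n!}=\frac{1+O(1/n)}{2\sqrt{\pi n}}\Big(\frac{24n}{e}\Big)^{3n}.$$

**Theorem A.** *As $n\to\infty$:*

1. $|\mathcal O_n|=\big(e^{-2/3}+O(1/n)\big)\,G_n$.
2. *All but a proportion $O(1/n)$ of the manifolds in $\mathcal O_n$ are compact hyperbolic manifolds with connected geodesic boundary.*
3. *If $g$ is the genus of the boundary of a uniformly random element of $\mathcal O_n$, then*
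$$\frac{3n-g-\frac12\log n}{\sqrt{\frac12\log n}}$$
*converges in law to a standard normal variable.*

This extends the three parts of the main theorem of [HPP] (total number, hyperbolicity and boundary type) from one octahedron to $n$ octahedra. The extension is asymptotic and does not give exact tables for small $n$. The next theorem holds for every $n$. It includes the hyperbolicity and distinctness of the 56 manifolds above, whose edge has valence 12.

**Theorem B.** *Let $\varphi,\varphi'$ be connected gluings of any numbers of octahedra, with all valences at least 8. Then $M(\varphi)$ and $M(\varphi')$ are hyperbolic, and they are homeomorphic if and only if $\varphi\cong\varphi'$.*

**Theorem C.** *As $n\to\infty$,*
$$|\mathcal H_n|=\big(e^{-1}+O(1/n)\big)\frac{(4n-1)!!\;9^n}{2\cdot12^n\,n!}=\frac{1+O(1/n)}{2e\sqrt{\pi n}}\Big(\frac{12n}{e}\Big)^{n}.$$

For $n=3,4$ the first main term in Theorem C is about 134 and 4916. The census values are 151 and 5033.

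The constant in Theorem A arises as follows. The numbers of edges of valence 1 and 2 are nearly independent Poisson variables with means $1/2$ and $1/4$. Gluings with an edge of valence 1 produce negligibly many manifolds. Each edge of valence 2 allows three decompositions of the same manifold. The main work is to show that, generically, there are no other coincidences. The constant is then $\exp(-\frac12-\frac23\cdot\frac14)$.

Several ideas are borrowed. Treating the edges of small valence first, and revealing a gluing face by face, come from [PR]. Confining edge lengths to a box follows [FGH]. Lemma 3(a) adapts Kojima's convex hull construction [K], and Lemma 3(c) adapts an argument of [CFMP]. Lemma 5 is an analogue of Bollobás's count of unlabelled regular graphs [B].

Throughout, $T(\varphi)$ denotes the gluing of the *truncated* octahedra. Thus $M(\varphi)$ is $T(\varphi)$ with its boundary spheres capped off. The *dual graph* has a vertex for each octahedron and an edge for each pair of glued faces. The letter $C$ denotes absolute constants.

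## 2. Hyperbolic blocks

### Truncated tetrahedra

We use the hyperboloid model in $\mathbb R^{3,1}$. For unit spacelike vectors write $c(v,w)=-\langle v,w\rangle$.

Call six parameters $c_{ij}\ge1$ *admissible* if the symmetric $4\times4$ matrix with diagonal entries 1 and other entries $-c_{ij}$ has signature $(3,1)$. It is then the Gram matrix of a basis $v_1,\dots,v_4$. If all $c_{ij}>1$, the set
$$\{x\in\mathbb H^3\cap\operatorname{cone}(v_1,\dots,v_4):\langle x,v_i\rangle\le0\text{ for all }i\}$$
is a compact truncated tetrahedron, after a common change of sign of the $v_i$ if necessary. Its edge lengths are $\operatorname{arccosh}c_{ij}$, and its dihedral angles are given by
$$\cos\theta_{12}=\frac{N}{\sqrt{D_3D_4}},\tag{1}$$
where
$$N=c_{13}c_{14}+c_{23}c_{24}+c_{12}(c_{13}c_{24}+c_{14}c_{23})-(c_{12}^2-1)c_{34},$$
$$D_j=c_{12}^2-1+c_{1j}^2+c_{2j}^2+2c_{12}c_{1j}c_{2j}.$$
See [LY, §4].

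If $c_{12}>1$, the Schur complement of the upper left $2\times2$ block is $(c_{12}^2-1)^{-1}\left(\begin{smallmatrix}D_3&N\\N&D_4\end{smallmatrix}\right)$. So admissibility is then equivalent to the right side of (1) lying in $(-1,1)$. If $c_{12}=1$, the right side equals 1. Hence (1) defines continuous functions $\theta_{ij}\in[0,\pi)$ of the admissible parameters, and $\theta_{ij}=0$ exactly when $c_{ij}=1$.

We use two standard facts [FP]. Gluing truncated tetrahedra with matching edge lengths and angle sum $2\pi$ around each edge gives a hyperbolic manifold. Homeomorphic compact hyperbolic 3-manifolds are isometric (Mostow rigidity).

### Bipyramids and wheels

For $m\ge4$, let $P_m$ be the bipyramid over an $m$-gon. The octahedron is $P_4$.

For $k\ge2$, the *wheel* $W_k$ is the ball formed by $k$ octahedra around a common edge $ab$. The $i$-th octahedron has poles $p_i,p_{i+1}$ (indices mod $k$) and equator $a,b,b_i,a_i$. The sphere $\partial W_k$ has $6k$ triangles. We need three observations.

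**(W1)** Every 3-cycle in $\partial P_m$ or $\partial W_k$ bounds a face. Indeed, the poles are pairwise non-adjacent and the other vertices span no 3-cycle. So a 3-cycle consists of a pole and an edge between two of its neighbours, and these span a face.

**(W2)** We have $\partial W_2\cong\partial P_6$. There are three ways to *split* $P_6$ into a copy of $W_2$, one for each long diagonal of the hexagon. In each, every boundary edge lies in one or two of the octahedra.

**(W3)** For $k\ge3$, every automorphism of $\partial W_k$ extends to the decomposition into octahedra. Indeed, the $a_ib_i$ are the only edges with both ends of degree 4. The six boundary faces of the $i$-th octahedron are those containing $a_i$ or $b_i$, and its poles are the common neighbours of $a_i$ and $b_i$.

A *block* is either $P_m$, divided into $m$ tetrahedra around its axis, or $W_k$ with $k\ge3$, with each octahedron divided into four tetrahedra around $p_ip_{i+1}$. Edges on its boundary are *outer* and the others are *inner*. A *face* of a block is a triangle of its boundary.

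A *family of shapes on $[1,1+\varepsilon]$* assigns, continuously, parameters greater than 1 to the inner edges for each choice of outer parameters in $[1,1+\varepsilon]$, so that:

- all tetrahedra are admissible;
- the angle sum is $2\pi$ at each inner edge;
- the angle sum is less than $\pi$ at each outer edge.

When all outer parameters exceed 1, the truncated block is a hyperbolic ball with locally convex boundary. It is therefore a convex polyhedron in $\mathbb H^3$.

**Lemma 1.** *The octahedron has a family of shapes on $[1,3/2]$ such that:*

*(a) if all outer parameters exceed 1, any two opposite vertices satisfy $c(v,w)\ge7/3$;*

*(b) the dihedral angle at an outer edge with parameter $3/2$ exceeds $\pi/4$.*

*Proof.* Let $d>1$ be the parameter of the axis $pq$. For an equatorial vertex $x$ write $x_1=c_{px}$ and $x_2=c_{qx}$, and put
$$B_{xy}=\frac{x_1y_1+x_2y_2+d(x_1y_2+x_2y_1)}{d^2-1}.$$
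By (1), the angle $\alpha$ of the tetrahedron $pqxy$ at the axis satisfies
$$\cos\alpha=\frac{B_{xy}-c_{xy}}{\sqrt{(1+B_{xx})(1+B_{yy})}}.\tag{2}$$
All three $B$'s lie in $[h,9h/4]$, where $h=2/(d-1)$. Hence $\cos\alpha>0$ for $d<7/3$, $\cos\alpha\ge0$ for $d=7/3$, and $\cos\alpha\le0$ for $d=11/2$.

For $d\in[7/3,11/2]$ we have $h\in[4/9,3/2]$, so
$$-1-h<h-\tfrac32\le B_{xy}-c_{xy}\le\tfrac94h-1<1+h.$$
Thus all four tetrahedra are admissible on this interval.

Next we check that $\alpha$ increases with $d$ on this interval. Put
$$B^*_{xy}=-(d-1)\,\partial_dB_{xy}=B_{xy}+\frac{(x_1-x_2)(y_1-y_2)}{(d+1)^2}.$$
The last term has absolute value less than $1/40$. The sign of $-\partial_d\cos\alpha$ is that of $B^*_{xy}-\rho(B_{xy}-c_{xy})$, where
$$\rho=\frac12\Big(\frac{B^*_{xx}}{1+B_{xx}}+\frac{B^*_{yy}}{1+B_{yy}}\Big)\in(0,1).$$
This sign is positive, because $B^*_{xy}>\max(0,B_{xy}-c_{xy})$. So exactly one $d\in[7/3,11/2]$ gives angle sum $2\pi$, and it depends continuously on the outer parameters.

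An equatorial edge lies in one tetrahedron. Any other outer edge lies in two, and both angles are acute, since there $N\ge4-\frac54\cdot\frac32>0$. We therefore have a family of shapes.

(a) Place the four tetrahedra around the axis. The union of their cones lies in the half-space $\langle p+q,\cdot\rangle<0$. Its cross-section is a Euclidean octahedron with all dihedral angles less than $\pi$, so it is convex. Hence each diagonal $vw$ divides it into four tetrahedra around $vw$.

If $1<c(v,w)<7/3$, then (2), applied to this diagonal, makes all four angles around it acute. This is impossible, as they sum to $2\pi$. When all outer parameters equal $c$, the shape is the regular one with vertices $(\sqrt c,\pm\sqrt{c+1}\,e_i)$, and $c(v,w)=2c+1>3$. Since $(1,3/2]^{12}$ is connected, (a) follows by continuity.

(b) Suppose first that all outer parameters exceed 1. The dihedral angle at $v_1v_2$ is given by (1), where $v_3,v_4$ are the third vertices of the two adjacent faces. These vertices are opposite, so $c_{34}\ge7/3$. Lowering $c_{34}$ to $7/3$ can only increase the right side of (1). The derivative of that side in $c_{13}$ has the sign of
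$$c_{14}+c_{12}c_{24}+c_{13}c_{23}c_{24}+c_{34}(c_{13}+c_{12}c_{23})-c_{23}^2c_{14}.$$
For $c_{12}=3/2$ this exceeds $\frac{35}6-\frac{27}8>0$. The same holds for $c_{14},c_{23},c_{24}$ by symmetry. Raising all four to $3/2$ gives
$$\cos\theta_{12}\le\frac{25/3}{25/2}=\frac23<\cos\frac\pi4.$$
The bound $2/3$ extends to the closed box by continuity. ∎

**Lemma 2.** *Every block has a family of shapes on $[1,1+\varepsilon]$ for some $\varepsilon>0$.*

*Proof.* We solve the angle equations at the inner edges when all outer parameters equal 1, and then apply the implicit function theorem. At such a solution the outer angles vanish, so they remain small nearby.

Suppose a tetrahedron has parameters $d,t>1$ on two opposite edges and 1 on the others. By (1), the angles $\alpha,\theta$ at these two edges satisfy
$$\sin^2\frac\alpha2=\frac{(d-1)(t+1)}{2(d+1)},\qquad \sin^2\frac\theta2=\frac{(t-1)(d+1)}{2(t+1)}.\tag{3}$$
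These formulas also hold for $t=1$, and $\partial\alpha/\partial d>0$. For $P_m$, take $t=1$ and solve $\alpha=2\pi/m$.

For $W_k$, consider one octahedron with parameter $t$ on $ab$ and 1 on its other eleven edges. For $\alpha\in(\pi/3,\pi/2)$ set
$$s=\sin\frac\alpha2,\qquad r=3-4s^2\in(1,2),\qquad d=\frac{1+s^2}{1-s^2},\qquad t=2r^2-1.$$
By (3), three of its tetrahedra have angle $\alpha$ at the axis. The fourth has angle $\beta$ with $\sin(\beta/2)=sr=\sin(3\alpha/2)$, so $\beta=2\pi-3\alpha$. The equation at the axis therefore holds. The angle $\theta$ at $ab$ satisfies $\sin^2(\theta/2)=4(r-1)/r^2$, that is,
$$\cos(\theta/2)=2/r-1.$$
Thus $t\mapsto\theta$ is an increasing diffeomorphism $(1,7)\to(0,\pi)$. Choose $t$ with $\theta=2\pi/k$.

Now apply the implicit function theorem twice. First solve for the axis parameter of each octahedron in terms of its twelve edge parameters. Then solve for $t$ so that the angle sum at $ab$ is $2\pi$. ∎

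## 3. Recovering a gluing from its manifold

Let $M$ be a compact hyperbolic manifold glued from truncated blocks with shapes as above, with all outer parameters in $(1,2]$. Its universal cover is
$$\widetilde M=\{x\in\mathbb H^3:\langle x,v\rangle\le0\text{ for all }v\in V\},$$
where $V$ is the set of outward unit normals of the boundary planes. Distinct $v,w\in V$ satisfy $c(v,w)>1$.

For $\tau\subset V$ with two or three elements, put $[\tau]=\operatorname{cone}(\tau)\cap\widetilde M$. This is the common perpendicular *segment* of two boundary planes, or a right-angled *hexagon*. Call it *$\lambda$-short* if $c(v,w)\le\lambda$ for all distinct $v,w\in\tau$. This notion depends only on the metric of $M$.

**Lemma 3.**

*(a) Every 2-short segment or hexagon lies in a single lifted block.*

*(b) Let $\lambda\le2$, and suppose every $\lambda$-short segment is an outer edge. Then the $\lambda$-short hexagons are exactly the faces of lifted blocks whose three edges are $\lambda$-short.*

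*(c) Suppose all inner and outer parameters are at most $C_0$. Then every segment of length $\ell$ with $\sinh^2\ell<1/C_0$ is an inner or outer edge.*

*Proof.* (a) For 2-short $\tau$ we first construct a linear functional $f_\tau$ that equals 1 on $\tau$ and exceeds 1 on $V\setminus\tau$. It suffices to find $a_i>0$ with $\sum a_i\ge1$ such that $f_\tau=-\langle\sum_{v_i\in\tau} a_iv_i,\cdot\rangle$ equals 1 on $\tau$.

For a pair, take $a_1=a_2=1/(c_{12}-1)$. For a triple, the solution is
$$a_1=\frac{(1+c_{23})(1+c_{12}+c_{13}-c_{23})}{c_{12}^2+c_{13}^2+c_{23}^2+2c_{12}c_{13}c_{23}-1}>0,$$
and symmetrically. Adding the three equations $f_\tau(v_i)=1$ and using $c_{ij}\le2$ gives $3\le3\sum a_i$.

Suppose a point $x=\sum_{v\in\tau}s_vv$ of $[\tau]$, with all $s_v>0$, lies in a face $[\sigma]$ of a block. Write $x=\sum_{w\in\sigma}t_ww$ with $t_w\ge0$. Then
$$\sum s_v=f_\tau(x)\ge\sum t_w=f_\sigma(x)\ge\sum s_v.$$
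Equality in the last step forces $\tau\subset\sigma$, and we are done. If there is no such point, a connected dense subset of $[\tau]$ misses all faces of blocks. Again $[\tau]$ lies in one block.

(b) By (a), a $\lambda$-short hexagon lies in a block. Its three edges are outer edges of this block and form a 3-cycle. By (W1) they bound a face. The face and the hexagon are spanned by the same three vectors, so they coincide. The converse is clear.

(c) The segment starts at a point $y\in v_1^\perp$ of some truncated tetrahedron $\Delta$ with vertices $v_1,\dots,v_4$. It is parametrized by $\gamma(s)=y\cosh s-v_1\sinh s$. The coefficients of $v_2,v_3,v_4$ in $\gamma(s)$ stay non-negative. If the coefficient of $v_1$ vanishes, then $\gamma(s)=\sum_{j\ge2}a_jv_j$, and
$$1=-\langle\gamma(s),\gamma(s)\rangle\le C_0\Big(\sum a_j\Big)^2,\qquad \sinh s=\sum a_jc_{1j}\ge\sum a_j.$$
This cannot happen for $s\le\ell$. So the segment stays in $\Delta$ and ends orthogonally on another truncation triangle. It is therefore an edge of $\Delta$. ∎

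We also use the Poincaré–Miranda theorem: a continuous map $F:\prod_i[l_i,u_i]\to\mathbb R^m$ has a zero if, for each $i$, $F_i\le0$ on $\{x_i=l_i\}$ and $F_i\ge0$ on $\{x_i=u_i\}$.

**Proof of Theorem B.** Give each edge $e$ of $\varphi$ a parameter $c_e\in[1,3/2]$, and shape the octahedra by Lemma 1. The total angle at $e$ is 0 when $c_e=1$, and exceeds $8\cdot\pi/4$ when $c_e=3/2$. By Poincaré–Miranda, some choice makes all total angles $2\pi$. Then all $c_e>1$, and $M(\varphi)=T(\varphi)$ is hyperbolic.

By Lemmas 3(a) and 1(a), every $\frac32$-short segment is an edge of $\varphi$. By Lemma 3(b), the $\frac32$-short hexagons are exactly the faces of the octahedra. So the metric determines $\varphi$, and Mostow rigidity completes the proof. ∎

A random gluing has edges of small valence with probability bounded away from zero, so Theorem A needs more. Call $\varphi$ *$L$-good* if:

- it is connected;
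- it has no edge of valence 1;
- in each octahedron, at most one of the twelve edges has valence less than $L$.

In an $L$-good gluing, the octahedra around an edge of valence $k<L$ form a wheel $W_k$, and different such wheels share no octahedron. Let $\operatorname{red}(\varphi)$ be the gluing of octahedra and hexagonal bipyramids obtained by replacing each $W_2$ by $P_6$.

**Proposition 4.** *There is an absolute constant $L\ge8$ with the following property. If $\varphi,\varphi'$ are $L$-good, then $M(\varphi)=T(\varphi)$ is hyperbolic, and $M(\varphi)\cong M(\varphi')$ if and only if $\operatorname{red}(\varphi)\cong\operatorname{red}(\varphi')$.*

*Proof.* **Constants.** Fix families of shapes for $P_6,W_3,\dots,W_7$ on a common interval $[1,1+\varepsilon]$ with $\varepsilon\le1/2$. For the octahedron use the family of Lemma 1. By compactness, all parameters in these seven families are at most some $C_0$, and the inner parameters are bounded away from 1.

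Choose $\lambda\in(1,1+\varepsilon]$ smaller than every inner parameter and with $\lambda^2-1<1/C_0$. By compactness again, there is $L\ge8$ such that, in these families, every angle of a tetrahedron at an outer edge with parameter $\lambda$ is at least $2\pi/L$.

**The metric.** Decompose $\varphi$ into blocks. Use $P_6$ for each edge of valence 2, $W_k$ for each edge of valence $k\in\{3,\dots,7\}$, and the remaining octahedra. The outer edges are the edges of $\varphi$ of valence at least 8. Let
$$c_e\in[1,\lambda]\ \text{ if }\operatorname{val}(e)\ge L,\qquad c_e\in[1,3/2]\ \text{ if }8\le\operatorname{val}(e)<L.$$
By goodness, edges of the second kind lie only on octahedral blocks. So all shapes are defined.

The total angle at $e$ vanishes at $c_e=1$. At the upper endpoint it is at least $2\pi$. For the first kind this holds because at least $L$ tetrahedral angles meet at $e$. For the second kind it follows from Lemma 1(b). Poincaré–Miranda now gives a hyperbolic structure.

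**Recovering $\operatorname{red}(\varphi)$.** By Lemma 3(c) and the choice of $\lambda$, every $\lambda$-short segment is an outer edge. Call an edge $e$ of $\varphi$ *long* if it has valence less than 8 or if $c_e>\lambda$. Long edges have valence less than $L$, so each octahedron has at most one. By Lemma 3(b), the $\lambda$-short hexagons project exactly to the faces of $\varphi$ that contain no long edge.

Cut $M(\varphi)$ along these faces. The pieces are one truncated wheel for each long edge, and single truncated octahedra. The cutting depends only on the metric. So an isometry $M(\varphi)\to M(\varphi')$ matches the pieces and induces isomorphisms of their triangulated boundary spheres, compatibly with the face pairings.

Counting faces shows that octahedra go to octahedra and copies of $W_k$ go to copies of $W_k$. By (W3), the isomorphism extends over the octahedra of each $W_k$ with $k\ge3$. Hence $\operatorname{red}(\varphi)\cong\operatorname{red}(\varphi')$. With Mostow rigidity this proves one implication. The other holds because replacing $W_2$ by $P_6$ does not change the manifold. ∎

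## 4. Counting gluings

Let $\Omega_n$ be the set of all gluings of $n$ labelled octahedra, with the uniform probability. It has $(8n-1)!!\,81^n$ elements. Any $j$ specified identifications of disjoint pairs of faces occur with probability
$$\prod_{i=1}^j\frac1{3(8n-2i+1)}.\tag{4}$$

Let $\Gamma$ be the group of symmetries of the $n$ disjoint octahedra that preserve all orientations or reverse them all. It has order $2\cdot24^nn!$, so $G_n=|\Omega_n|/|\Gamma|$. Isomorphism classes of connected gluings are $\Gamma$-orbits.

**Lemma 5.** *Consider connected gluings of $n-2m$ octahedra and $m$ hexagonal bipyramids, for all $m\geq 0$. At most $C^nn^{2n}$ isomorphism classes of them have a non-trivial automorphism.*

*Proof.* There are $h=n-m$ pieces and $F=8n-4m$ faces. By connectedness, an automorphism is determined by its restriction to one face. So there are at most $6F$ automorphisms, and each class contains at least $(n-2m)!\,m!/(6F)\ge C^{-n}n^h$ labelled gluings.

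Consider an automorphism of prime order $p$ that preserves $j$ pieces and $f$ faces. It acts non-trivially on each preserved piece. A non-trivial symmetry of $P_4$ or $P_6$ preserves at most four faces, so $f\le4j$.

Put $s=(h-j)/p$. The number of such symmetries of the disjoint pieces is at most
$$48^h\,\frac{h!}{j!\,p^ss!}\le C^nn^{(h-j)(1-1/p)}.$$
A gluing invariant under one of them pairs the $f$ preserved faces among themselves. It also induces an involution on the $(F-f)/p$ other orbits of faces, with at most $3p$ further choices per orbit. So there are at most $C^nn^{f/2+(F-f)/(2p)}$ invariant gluings.

The number of classes with given $m,p,j,f$ is therefore at most $C^nn^\eta$, where
$$\eta=\Big(1-\frac1p\Big)\Big(\frac f2-j\Big)+\frac1p\Big(\frac F2-h\Big).\tag{5}$$
Here $f/2-j\le n$ and $F/2-h\le3n$, so $\eta\le2n$. There are polynomially many choices of $m,p,j,f$. ∎

Taking $m=0$, an isomorphism-invariant set $A\subset\Omega_n$ of connected gluings contains at most
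$$G_n\,\mathbb P(A)+C^nn^{2n}\tag{6}$$
isomorphism classes. The second term is $O(G_nn^{-a})$ for every fixed $a$.

**Lemma 6.** *For fixed $L$, each of the following has probability $O(1/n)$:*

*(a) $\varphi$ is disconnected;*

*(b) two of the twelve edges of some octahedron have valence less than $2L$;*

*(c) $\partial T(\varphi)$ is disconnected.*

*Proof.* (a) The probability is at most
$$\sum_{0<j<n}\binom nj\binom{4n}{4j}\Big/\binom{8n}{8j}\le\sum_{0<j<n}\binom nj^{-1}=O(1/n).$$

(b) The two edges lie in at least three faces of the octahedron. The closed walks around them in the dual graph therefore cover a connected subgraph of bounded size with more edges than vertices. By (4), the expected number of such subgraphs is $O(1/n)$.

(c) If the boundary is disconnected, then $\varphi$ respects some non-constant black and white colouring of the $6n$ vertices.

The *type* of a set of coloured triangles is $f=(f_0,\dots,f_3)$, where $f_i$ triangles have $i$ black vertices. The number of colourings of disjoint triangles with type $f$ is
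$$Q(f)=3^{f_1+f_2}\,\frac{(f_0+\dots+f_3)!}{f_0!f_1!f_2!f_3!}.$$
Concatenating colourings shows that $Q(f)Q(f')\le Q(f+f')$.

Suppose the $8n$ faces have type $f$. The colouring can be respected only if all $f_i$ are even. In that case the probability is
$$3^{-(f_1+f_2)/2}\,\frac{\prod_i(f_i-1)!!}{(8n-1)!!}=\frac{Q(f/2)}{Q(f)}\le Q(f)^{-1/2}.$$
Divide the faces into four sets, each containing one pair of opposite faces from every octahedron. Let their types be $f^1,\dots,f^4$. Then
$$Q(f)^{-1/2}\le\prod_iQ(f^i)^{-1/2}\le\frac14\sum_iQ(f^i)^{-2}.$$
Each of the four sets partitions the $6n$ vertices. Summing over colourings therefore bounds our probability by $\sum_uQ(u)^{-1}$. Here $u$ runs over the types of $2n$ triangles other than all black and all white.

Group the terms by $r=2n-\max_iu_i$. The sum is at most
$$2\cdot3^{-2n}+\sum_{1\le r\le3n/2}4(r+1)^2\binom{2n}r^{-1}=O(1/n).\qquad∎$$

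Let $E$ be the number of edges of $\varphi$. Let $X_k$ be the number of edges of valence $k$ that meet $k$ distinct octahedra. We use the convention $0^0=1$.

**Lemma 7.** *Uniformly for $z\in[0,1]^4$ and real $\xi$,*
$$\mathbb E\Big[e^{i\xi E}\prod_{k\le4}z_k^{X_k}\Big]=\mathbb E\big[e^{i\xi E}\big]\exp\Big(\sum_{k\le4}\frac{z_k-1}{2k}\Big)+O\Big(\frac1n+|\xi|\Big).$$

*Proof.* We use a standard switching coupling. An octahedron has 24 ordered pairs of adjacent faces. So there are $24^kn(n-1)\cdots(n-k+1)/(2k)$ sets $\alpha$ of $k$ face identifications that create an edge counted by $X_k$. By (4),
$$\sum_\alpha\mathbb P(\alpha\subset\varphi)=\frac1{2k}+O(1/n).$$

Given $\alpha$, modify $\varphi$ by imposing its identifications one at a time. Whenever this frees two former partners, glue them to each other by a uniformly random one of the three maps. The result $\varphi_\alpha$ is uniform among the gluings containing $\alpha$, and $E(\varphi_\alpha)-E(\varphi)=O(1)$.

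With probability $1-O(1/n)$, the balls of radius 5 about the $k$ octahedra of $\alpha$, in the dual graph of $\varphi$, are disjoint trees. In that case the modification destroys no cycle of length at most 4, and the only one it creates is that of $\alpha$. So $X_k$ increases by one and the other $X_j$, $j\le4$, are unchanged.

Let $\Phi(z)$ be the left side of the lemma. Write $X_k=\sum_\alpha\mathbf 1_{\alpha\subset\varphi}$ in $\partial\Phi/\partial z_k$ and use the coupling. This gives
$$\frac{\partial\Phi}{\partial z_k}=\frac{\Phi}{2k}+O\Big(\frac1n+|\xi|\Big).$$
Integrating from $z=(1,1,1,1)$ proves the lemma. ∎

**Lemma 8.** *We have $\mathbb E[E^4]=O(\log^4n)$. Moreover $(E-\frac12\log n)/\sqrt{\frac12\log n}$ converges in law to a standard normal variable.*

*Proof.* Build $\varphi$ one identification at a time. When $m$ faces remain unglued, form a cubic multigraph with these faces as vertices. Its edges are the unfinished edge classes, each joining the free faces at its two ends.

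Call a free face *regular* if it has three distinct neighbours other than itself. Let $Y$ be the number of irregular faces and $S$ the number of loops. Initially $Y=S=0$.

At each step choose a free face $F$, regular if possible. Glue it to a uniformly random other free face $F'$ by a uniformly random map. Call the step *near* if $F'$ is within distance 3 of $F$. This has conditional probability at most $21/(m-1)$. So the number $\nu$ of near steps is stochastically dominated by a sum of independent Bernoulli variables with total mean $O(\log n)$.

At a step that is not near, every newly completed edge and every new loop uses up an old loop at $F$ or $F'$. Hence
$$S+\#\{\text{completed edges}\}\tag{7}$$
does not increase at such a step. At any step it increases by at most 3. Therefore $E\le3\nu$, which gives the moment bound.

Let the *first phase* last as long as $m>\log^2n$ and a regular face exists. Consider a step of this phase that is not near. If $F'$ has no loop, then $S$ is unchanged and no face becomes irregular. If $F'$ has a loop, then $S$ drops by one and at most two faces become irregular, namely the two neighbours of $F$ that get joined.

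It follows that $Y+2S\le C\nu$ throughout the first phase. By Markov's inequality, with probability $1-o(1)$ the phase lasts until $m\le\log^2n$. It also follows that in this phase
$$\mathbb E[S_{\rm next}\mid\text{past}]\le S-\frac{S-C}{m-1}.$$
By induction, the expectation of $S$ on the event that the phase has not ended earlier stays at most $C$.

The expected number of near steps with $m\le\log^2n$ is $O(\log\log n)$. By (7), the number of edges completed after the first phase is therefore $o(\sqrt{\log n})$ in probability.

At each step of the first phase, exactly three of the $3(m-1)$ choices complete an edge, and each completes exactly one. So $E$ differs by $o(\sqrt{\log n})$, in probability, from a sum of independent Bernoulli variables with means $1/(m-1)$, where $m$ is even and $\log^2n<m\le8n$. This sum has mean and variance $\frac12\log n+O(\log\log n)$. The central limit theorem finishes the proof. ∎

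A proportion $1-e^{-1/2}+o(1)$ of all gluings have an edge of valence 1. We now show that they give few manifolds.

**Lemma 9.** *The connected gluings in $\Omega_n$ with an edge of valence 1 give only $O(G_n/n)$ homeomorphism types.*

*Proof.* Let $ab$ have valence 1, in an octahedron with poles $p,q$ and equator $a,b,b',a'$. Then $abp$ is folded onto $abq$. The folded octahedron is a ball. Its boundary consists of two copies of the pentagon $p\,a\,a'b'b$, each triangulated by the diagonals from $p$. Its six faces form three pairs $xyp,\ xyq$, where $xy\in\{aa',a'b',b'b\}$.

Suppose these six faces are all glued to other octahedra. Delete the folded octahedron. For each of the three pairs, glue the two partners directly to each other, through the map $xyp\to xyq$. This gives a gluing $\psi$ of $n-1$ octahedra. Call the fold *removable* if $\psi$ is defined and connected.

Condition on a specified fold. Then $\psi$ is defined with probability $1-O(1/n)$. When defined it is uniform in $\Omega_{n-1}$, because the deleted octahedron can be reinserted into every $\psi$ in the same number of ways. Since $\mathbb EX_1=O(1)$, Lemma 6(a) shows that a non-removable fold exists with probability $O(1/n)$. By (6), such gluings give $O(G_n/n)$ manifolds.

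Now take a removable fold. Let $D(\psi)$ be $T(\psi)$ with all its edges drilled out. Each edge leaves a marked annulus on $\partial D(\psi)$. Let $D'(\varphi)$ be $T(\varphi)$ with all edges except $ab$ drilled out, again with marked annuli. Attaching 2-handles along these annuli recovers $T(\varphi)$.

In the folded octahedron, the two copies of the diagonal $pa'$ bound a disc, and so do the two copies of $pb'$. These discs give two disjoint properly embedded rectangles in $D'(\varphi)$. The rectangles cut the drilled, folded octahedron into three products $\text{hexagon}\times[0,1]$, one for each pair of faces.

Hence cutting $D'(\varphi)$ along the rectangles gives $D(\psi)$. The four copies of the rectangles become disjoint strips, each running across a marked annulus of $D(\psi)$. Regluing the strips in pairs recovers $D'(\varphi)$ together with its marked annuli.

Up to isotopy, the four strips are determined by the annuli containing them and by their cyclic order in each annulus. The regluing is determined by how the corners are matched. So each isomorphism class of $\psi$ yields at most $C\,E(\psi)^4$ manifolds. By Lemmas 5 and 8, the total is at most
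$$C\,G_{n-1}\log^4n+C^nn^{2n}=O(G_n\,n^{-3}\log^4n).\qquad∎$$

## 5. Proof of Theorem A

Take $L$ from Proposition 4. If $\varphi$ is $L$-good, then $\operatorname{red}(\varphi)$ has $3^{X_2}$ splittings into $n$ octahedra. By (W2), changing the splitting changes the valence of an edge lying on a bipyramid by a factor of at most 2. It does not change the valences of the other edges of $\operatorname{red}(\varphi)$.

Let $\mathcal G\subset\Omega_n$ be the set of $L$-good gluings all of whose splittings are $L$-good. By the preceding remark, $\mathcal G$ contains every $2L$-good gluing. Also, every splitting $\varphi'$ of $\operatorname{red}(\varphi)$, for $\varphi\in\mathcal G$, satisfies $\operatorname{red}(\varphi')=\operatorname{red}(\varphi)$ and so lies in $\mathcal G$.

Put $w=\mathbf 1_{\mathcal G}\,3^{-X_2}$. By Lemma 6(a),(b), we have $w=0^{X_1}3^{-X_2}$ outside an event of probability $O(1/n)$. Lemma 7 then gives
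$$\mathbb E\big[w\,e^{i\xi E}\big]=e^{-2/3}\,\mathbb E\big[e^{i\xi E}\big]+O(1/n+|\xi|).\tag{8}$$

Let $\mathcal O_n'\subset\mathcal O_n$ be the set of manifolds that come from $\mathcal G$. A connected gluing outside $\mathcal G$ either has an edge of valence 1 or lies in the event of Lemma 6(b). By Lemma 9 and (6),
$$|\mathcal O_n\setminus\mathcal O_n'|=O(G_n/n).\tag{9}$$

Fix $M\in\mathcal O'_n$. By Proposition 4, the gluings in $\mathcal G$ that give $M$ are exactly those isomorphic to a splitting of one reduced gluing $R$. If $R$ has $m$ bipyramids, these gluings form at most $3^m$ orbits of $\Gamma$, and each gluing has weight $w=3^{-m}$. So their total weight is at most $|\Gamma|$.

An isomorphism between splittings induces an automorphism of $R$. If $R$ has no non-trivial automorphism, there are therefore exactly $3^m$ orbits, all free, and the total weight equals $|\Gamma|$. By Lemma 5, this holds for all but $C^nn^{2n}$ of the manifolds $M$.

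The manifold $T(\varphi)$ retracts onto a dual 2-complex with $n$ vertices, $4n$ edges and $E$ faces. So $E=3n+\chi(M(\varphi))$ for $\varphi\in\mathcal G$. Together with (9), this gives
$$\sum_{M\in\mathcal O_n}e^{i\xi(3n+\chi(M))}=G_n\Big(\mathbb E\big[w\,e^{i\xi E}\big]+O(1/n)\Big).\tag{10}$$

Setting $\xi=0$ in (8) and (10) proves part 1.

All manifolds in $\mathcal O'_n$ are compact and hyperbolic. By Lemma 6(c) and (6), only $O(G_n/n)$ of them have disconnected boundary. With (9), this proves part 2.

Finally, take $\xi=t/\sqrt{\frac12\log n}$ with $t$ fixed. By (8), (10) and Lévy's continuity theorem, $3n+\chi(M)$ satisfies the same central limit theorem as $E$ in Lemma 8. If $\partial M$ is connected of genus $g$, then $\chi(M)=1-g$. This proves part 3. ∎

## 6. Proof of Theorem C

We now glue $n$ tetrahedra. Put $G'_n=(4n-1)!!\,9^n/(2\cdot12^nn!)$.

**Rigidity.** Allow a single tetrahedron as a block. It satisfies (W1). When all $c_{ij}=1$, its Gram matrix has eigenvalues $2,2,2,-2$. So it has a family of shapes on $[1,1+\varepsilon_0]$ for some $\varepsilon_0\le1/2$. By compactness, there is $K\ge5$ such that an edge with parameter $1+\varepsilon_0$ has angle at least $2\pi/K$.

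Call a gluing *$L$-good* if it is connected, has no edge of valence at most 3, and each tetrahedron has at most one edge of valence less than $L$. The tetrahedra around an edge of valence $k<L$ then form a bipyramid $P_k$. For $k\ge5$, every automorphism of $\partial P_k$ preserves the pair of poles, so it extends to the triangulation. The octahedron $P_4$ has three splittings into four tetrahedra, and in each of them every boundary edge lies in one or two tetrahedra. Define $\operatorname{red}(\varphi)$ by merging the tetrahedra of each $P_4$.

Proposition 4 now holds with the same proof. Replace $8$ by $K$ and $3/2$ by $1+\varepsilon_0$, and take $\varepsilon\le\varepsilon_0$. Use as blocks the tetrahedron and $P_4,\dots,P_{K-1}$, whose shapes come from Lemma 2.

**Counting.** Lemmas 6(a), 6(b) and 7 hold with the same proofs. A tetrahedron has 12 ordered pairs of adjacent faces and there are $4n$ faces in all, so the Poisson means are again $1/(2k)$.

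For Lemma 5, use $n-4m$ tetrahedra and $m$ octahedra. A non-trivial symmetry of a tetrahedron preserves at most two faces. So in (5) we have $f/2-j\le m\le n/4$ and $F/2-h=n-m$. This gives $\eta\le5n/8$, and $C^nn^{5n/8}=O(G'_n/n)$.

Define $\mathcal G$ as in Section 5. The same weighted count shows that the number of manifolds it produces is
$$G'_n\Big(\mathbb E\big[0^{X_1+X_2+X_3}\,3^{-X_4}\big]+O(1/n)\Big)=G'_n\big(e^{-1}+O(1/n)\big),$$
because $\frac12+\frac14+\frac16+\frac23\cdot\frac18=1$. All these manifolds are hyperbolic.

**Upper bound.** We use two results of Matveev [M, Theorem 2.2.4 and §2.3].

- If a special spine has a 2-cell whose boundary passes through at most three true vertices, each only once, then the manifold has an almost simple spine with fewer true vertices.
- For an irreducible, boundary-irreducible manifold with non-empty boundary and no essential annuli, other than the ball, every almost simple spine can be replaced by a special spine with no more true vertices.

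Special spines are dual to ideal triangulations. So a minimal triangulation of a member of $\mathcal H_n$ has $X_1=X_2=X_3=0$. It therefore lies in $\mathcal G$ or in the event of Lemma 6(b). By the analogue of (6), $|\mathcal H_n|\le(e^{-1}+O(1/n))G'_n$.

**Lower bound.** Every manifold produced by $\mathcal G$ lies in $\mathcal H_j$ for some $j\le n$. By the upper bound,
$$\sum_{j<n}|\mathcal H_j|=O\Big(\sum_{j<n}G'_j\Big)=O(G'_n/n).$$
Hence $|\mathcal H_n|\ge(e^{-1}-O(1/n))G'_n$. Stirling's formula gives the second expression in Theorem C. ∎
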